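\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\KL}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}

\title[Restriction theory below the exponent two]{Restriction theory in the primes\\ below the exponent two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound $\int_0^1|\sum_{p\le N}u_pe(p\alpha)|\,d\alpha$ from below for arbitrary complex coefficients. The exponential sum over \emph{any} set of $N^\delta$ primes up to $N$, with any signs, has $L^1$-norm $\gg N^{\delta^3/10}$. For $\delta\le1/2$, the best available bound was the logarithmic one shared by all sets of integers. For a set of $R$ primes, however sparse, the norm is $\gg R^{c/\log\log N}$. We also show that the $\Lambda(2)$-constant of the primes up to $N$ is $\ll N^{11/48+\eps}$, while the large sieve gives the exponent $1/4$. The last section extends these results to sifted sets in any interval and shows that this extension is false in $\mathbb F_2[t]$.
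\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsubsection*{Some background}
Let $U(\alpha)=\sum_{p\le N}u_pe(p\alpha)$. Restriction theory compares $\|U\|_\ell$ with $\|U\|_2$. For $\ell>2$, the right order of magnitude of the largest ratio was found by J.~Bourgain in \cite{Bo}, and other proofs are due to B.~Green \cite{Gr} and to B.~Green \& T.~Tao \cite{GT}. O.~Ramar\'e described in \cite{Ra} what happens when $\ell$ decreases to~$2$.

Below $2$, the upper bound is trivial and the problem is to bound $\|U\|_\ell$ from \emph{below}. The central case is $\ell=1$. In the terminology of W.~Rudin \cite{Ru}, the largest value of $\|U\|_2/\|U\|_1$ is the $\Lambda(2)$-constant of the primes up to~$N$. When $u_p=1$, R.C.~Vaughan's method \cite{Va} gives $\|U\|_1\gg\sqrt N/\log N$. For general coefficients, E.~Eckels, S.~Jin, A.~Ledoan \& B.~Tobin \cite{EJLT} combined the large sieve with a method of A.~Balog \& I.~Ruzsa \cite{BR} and obtained
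\begin{equation}\label{old}
\Bigl(\sum_{p\le N}|u_p|^2\Bigr)^{1/2}\ll N^{1/4}(\log N)^{1/2}\,\|U\|_1 .
\end{equation}
Neither approach says anything about a set of $R\le\sqrt N$ primes. To our knowledge, the best bound in this range is $\|U\|_1\gg\log R$. This is Littlewood's conjecture, proved for all sets of integers by S.~Konyagin \cite{Ko} and by O.C.~McGehee, L.~Pigno \& B.~Smith \cite{MPS}.

\subsubsection*{The main inequality}
We set
\[
\kappa_k=4^{-k}\binom{2k}{k}\le\frac1{\sqrt{\pi k}},\qquad\text{so that}\quad
\kappa_1=\frac12,\quad\kappa_2=\frac38,\quad\kappa_3=\frac5{16}.
\]

\begin{thm}\label{main}
For every integer $k\ge1$ and every sequence $(u_p)_{p\le N}$ of complex numbers, we have
\[
\Bigl(\sum_{p\le N}|u_p|^{2k}\Bigr)^{1/(2k)}\le44\,N^{\kappa_k/(2k)}
\int_0^1\Bigl|\sum_{p\le N}u_pe(p\alpha)\Bigr|d\alpha .
\]
\end{thm}
\noindent
For sequences carried by all the integers up to $N$, one would have to replace $\kappa_k$ by~$1$, and \eqref{old} allows any number larger than $1/2$. The point is that $\kappa_k$ tends to zero.

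\subsubsection*{Littlewood's problem in the primes}
It follows that the logarithm in Littlewood's conjecture becomes a power for every set of primes of polynomial size.

\begin{cor}\label{poly}
Let $\delta\in(0,1]$. If $|u_p|\ge1$ for at least $N^\delta$ primes $p\le N$, then
\[
\int_0^1\Bigl|\sum_{p\le N}u_pe(p\alpha)\Bigr|d\alpha\ge\tfrac1{44}N^{\delta^3/10}.
\]
\end{cor}
\noindent
A longer argument reaches much sparser sets.

\begin{thm}\label{sparse}
There is an absolute constant $c>0$ with the following property. Let $N\ge16$, let $\mathcal A$ be a set of $R\ge1$ primes up to $N$, and let $|u_p|\ge1$ for every $p\in\mathcal A$. Then
\[
\int_0^1\Bigl|\sum_{p\in\mathcal A}u_pe(p\alpha)\Bigr|d\alpha\ge\tfrac12R^{c/\log\log N}.
\]
\end{thm}

\subsubsection*{Beyond the large sieve}
The case $k=1$ of Theorem~\ref{main} only removes the logarithm from \eqref{old}. The case $k=2$ leads to a smaller exponent.

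\begin{thm}\label{lambda}
For every $\eps>0$ and every sequence $(u_p)_{p\le N}$ of complex numbers, we have
\[
\Bigl(\sum_{p\le N}|u_p|^2\Bigr)^{1/2}\ll_\eps N^{11/48+\eps}
\int_0^1\Bigl|\sum_{p\le N}u_pe(p\alpha)\Bigr|d\alpha .
\]
\end{thm}
\noindent
The exponent $1/4$ is a real barrier. In $\mathbb F_2[t]$, where the large sieve is also available, there is a sifted set of size $\sqrt N/2$ whose exponential sum has $L^1$-norm~$1$ (Remark~\ref{ff}).

\subsubsection*{Sieving on the circle}
If a sequence vanishes on a class modulo $p$, the values of its exponential sum at the $p$ points $\alpha+a/p$ satisfy a linear relation with unimodular coefficients. Hence none of these points carries more than half of the total modulus. This is a property of $|U|$ alone, and \emph{convolution amplifies it}: the $k$-fold convolution of $|U|$ is spread over about $\sqrt k$ points of every coset, as in the Littlewood--Offord problem. It thus behaves like the exponential sum over a set that occupies only $\kappa_kp$ classes modulo $p$, and P.X.~Gallagher's larger sieve \cite{Ga} applies. The majorant property for even exponents then brings us back to the coefficients.

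For Theorem~\ref{sparse}, we convolve dilates of $|U|$, which makes the amplification exponential. For Theorem~\ref{lambda}, we show that the relations attached to different primes force the large values of $U$ to contain many parallelograms. Additive energy and the larger sieve have been combined before by B.~Green \& A.J.~Harper \cite{GH}, for sets that miss half of the classes. Here a single class is missing.

\subsubsection*{An analytical application}
The dual statements concern interpolation by bounded functions.

\begin{cor}\label{dual}
Let $(v_p)_{p\le N}$ be complex numbers. The least value of $\|\Phi\|_\infty$, over the functions $\Phi$ such that $\hat\Phi(p)=v_p$ for every $p\le N$, is $\ll_\eps N^{11/48+\eps}\|v\|_2$. For every $k\ge1$, it is also at most $44N^{\kappa_k/(2k)}\|v\|_{2k/(2k-1)}$.
\end{cor}

\subsubsection*{An arithmetical application}
It is conjectured in \cite{GH} that the primes up to $N$ contain no sumset $A+B$ with $|A|,|B|\ge N^\delta$ when $N$ is large. We obtain this for pairs of sets with large additive energy.

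\begin{cor}\label{sumset}
Let $\delta\in(0,1]$ and let $A$ and $B$ be sets of integers with $|A||B|\ge N^{2\delta}$. If $A+B$ consists of primes up to $N$, then
\[
\#\{(a,a',b,b')\in A^2\times B^2:\ a+b=a'+b'\}\le2000\,(|A||B|)^{3/2}N^{-\delta^3/10}.
\]
\end{cor}

\subsubsection*{Extensions}
We use no information on the distribution of the primes that carry the coefficients, apart from one nearly empty class modulo each prime. Section~\ref{ext} gives the resulting statements for sifted sets.

\subsubsection*{What about the best exponents?}
We expect Theorem~\ref{lambda} to hold with $N^\eps$ in place of $N^{11/48+\eps}$, which would give the exponent $\delta/2-\eps$ in Corollary~\ref{poly}. We have not been able to prove this.

\subsubsection*{Notation}
\begin{itemize}
\item $N\ge2$ is an integer, $L=\log N$, $\T=\mathbb R/\Z$ and $e(\alpha)=\exp(2i\pi\alpha)$. The letter $p$ denotes a prime. We write $|S|$ for the cardinality of a finite set and for the Lebesgue measure of other subsets of $\T$.
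\item $G_q=\frac1q\Z/\Z$. When $q$ is squarefree, $G_q=\bigoplus_{p\mid q}G_p$.
\item $\hat f(n)=\int_\T f(\alpha)e(-n\alpha)d\alpha$, and $f^{*k}$ is the $k$-fold convolution of $f$.
\item $F$ is the Fej\'er kernel
\[
F(t)=\sum_{|n|<2N}\Bigl(1-\frac{|n|}{2N}\Bigr)e(nt)=\frac1{2N}\Bigl(\frac{\sin2\pi Nt}{\sin\pi t}\Bigr)^2 .
\]
\item $j\cdot S=\{jx:x\in S\}$.
\item $\Ent$, $\mathbf I$ and $\KL$ denote entropy, mutual information and relative entropy, with natural logarithms. We use their chain rules and Pinsker's inequality $|\mu(S)-\mu'(S)|^2\le\KL(\mu\|\mu')/2$.
\end{itemize}

\section{Balanced functions}\label{bal}

Throughout the proofs, $(u_n)_{1\le n\le N}$ is a sequence with $R\ge1$ non-zero terms that satisfies the following condition.
\begin{equation}\tag{S}\label{S}
\text{\parbox{0.8\textwidth}{For every odd prime $p$, some class modulo $p$ contains at most one integer $n$ with $u_n\ne0$.}}
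\end{equation}
For a sequence carried by the primes, the class $0$ will do. We put
\begin{equation}\label{defg}
U(\alpha)=\sum_nu_ne(n\alpha),\qquad K=\|U\|_1,\qquad g=\frac{|U|+3K}{4K}.
\end{equation}
Since $|u_n|\le K$, the function $g$ is a probability density, it is Lipschitz with constant $2N^2$, and
\begin{equation}\label{sizeg}
3/4\le g\le R\le N,\qquad|U|\le4Kg .
\end{equation}
We call a non-negative function on a finite set \emph{balanced} when none of its values exceeds half of their sum. We state four properties of $g$ and then prove them.

\begin{lem}\label{balanced}
For every odd prime $p$, the restriction of $g$ to every coset of $G_p$ is balanced.
\end{lem}

\begin{lem}\label{cond}
Let $q$ be odd and squarefree, let $\alpha\in\T$, and let $W=(W_p)_{p\mid q}$ be a random element of $G_q$ whose law is proportional to $g(\alpha+\cdot)$. The conditional law of one coordinate of $W$, given the values of any set of other coordinates, is balanced.
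\end{lem}

\begin{lem}\label{LO}
Let $k\ge1$, $\Psi=g^{*k}*F$ and $p>k+1$. For every $\alpha\in\T$, we have
\[
\sum_{\theta\in G_p}\Psi(\alpha+\theta)^2\le\kappa_k\Bigl(\sum_{\theta\in G_p}\Psi(\alpha+\theta)\Bigr)^2 .
\]
\end{lem}

\begin{lem}\label{local}
When $|\beta-\beta'|\le1/(4N)$, we have $(g*F)(\beta')\ge g(\beta)/7$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{balanced}]
Let $a$ be the class given by \eqref{S}. The sum
\[
\sum_{\theta\in G_p}e(-a\theta)U(\alpha+\theta)=p\sum_{n\equiv a\,(p)}u_ne(n\alpha)
\]
has modulus at most $pK$. Since $p+3\le3(p-1)$, it follows that
\[
|U(\alpha)|+3K\le\sum_{\theta\ne0}|U(\alpha+\theta)|+(p+3)K\le\sum_{\theta\ne0}\bigl(|U(\alpha+\theta)|+3K\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cond}]
When all the other coordinates are given, this is Lemma~\ref{balanced}. In general, the conditional law is a mixture of such laws, and a sum of balanced functions is balanced.
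\end{proof}

\begin{proof}[Proof of Lemma~\ref{LO}]
Let $\mu_1,\dots,\mu_k$ be balanced probability measures on $G_p$. We claim that
\begin{equation}\label{LO1}
\sum_\theta(\mu_1*\dots*\mu_k)(\theta)^2\le\kappa_k .
\end{equation}
The left side is convex in each $\mu_j$, and the extreme balanced probability measures are the uniform measures on two points. So we may assume that $\mu_j$ is uniform on two points with difference $d_j/p\ne0$. We now argue as in G.~Hal\'asz's approach \cite{Ha} to the Littlewood--Offord problem. By Parseval's identity and H\"older's inequality, the left side of \eqref{LO1} is
\[
\frac1p\sum_{t\bmod p}\prod_{j\le k}\cos^2\frac{\pi td_j}p\le\frac1p\sum_{t\bmod p}\cos^{2k}\frac{\pi t}p
=4^{-k}\sum_{\substack{|m|\le k\\ p\mid m}}\binom{2k}{k+m}=\kappa_k .
\]
This proves the claim. Next, by translation invariance,
\[
\Psi(\alpha+\theta)=p^{-k}\int_{\T^k}\sum_{\theta_1,\dots,\theta_k\in G_p}
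F\Bigl(\alpha-\sum_j\alpha_j+\theta-\sum_j\theta_j\Bigr)\prod_jg(\alpha_j+\theta_j)\,d\alpha_j .
\]
As a function of $\theta$, the integrand is the convolution on $G_p$ of $k$ balanced functions and of one non-negative function. By \eqref{LO1} and Young's inequality, its $\ell^2$-norm is at most $\sqrt{\kappa_k}$ times its $\ell^1$-norm. Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
The trigonometric polynomial $t\mapsto U(\beta'-t)F(t)$ has at most $5N$ frequencies, so its maximum modulus is at most $5N$ times its $L^1$-norm, which is $(|U|*F)(\beta')$. We evaluate it at $t=\beta'-\beta$, where $F(t)\ge8N/\pi^2$. This gives $(|U|*F)(\beta')\ge|U(\beta)|/7$, and the lemma follows from \eqref{defg}.
\end{proof}

\section{Auxiliary lemmas}

Only the first of these lemmas is needed for Theorem~\ref{main}. Its lower bound is Mertens' theorem and its upper bounds are in \cite{RS}.

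\begin{lem}\label{mertens}
For $x\ge2$, we have
\[
\log x-2\le\sum_{p\le x}\frac{\log p}p\le\log x,\qquad\sum_{p\le x}\log p\le1.02\,x .
\]
\end{lem}

Given $P$, we denote by $\Pi$ the number of primes in $(P,2P]$. We always take $P$ large enough for $\Pi\ge P/(2\log P)$ to hold. Given also $s\le\Pi$, we denote by $\E_q$ the average over the products $q$ of $s$ distinct primes from $(P,2P]$.

\begin{lem}\label{avg}
For every non-negative $f\in L^2(\T)$, we have
\[
\E_q\int_\T f(\alpha)\sum_{\theta\in G_q}f(\alpha+\theta)\,d\alpha
\le(40L)^s\|f\|_2^2+(2P)^s\Bigl(\|f\|_1^2+\sum_{|n|>N^{10}}|\hat f(n)|^2\Bigr).
\]
\end{lem}

\begin{proof}
The integral equals $q\sum_{q\mid n}|\hat f(n)|^2$. An integer $n$ with $0<|n|\le N^{10}$ has $\omega\le10L/\log P$ prime factors in $(P,2P]$, so that
\[
\E_q\,q1_{q\mid n}\le(2P)^s\binom\omega s\Big/\binom\Pi s\le(2P\omega/\Pi)^s\le(40L)^s .
\]
For the other $n$, we use $q\le(2P)^s$.
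\end{proof}

\begin{lem}\label{BSG}
There is an absolute constant $C$ with the following property. Let $Z\ge2$ and let $E$ be a finite subset of an abelian group in which $x_1+x_2=x_3+x_4$ has at least $|E|^3/Z$ solutions. There is $E'\subset E$ such that $|E'|\ge Z^{-C}|E|$ and, for every $J\ge1$,
\[
|E'+3\cdot E'+\dots+3^{J-1}\cdot E'|\le Z^{CJ}|E| .
\]
\end{lem}

\begin{proof}
The Balog--Szemer\'edi--Gowers theorem gives a subset $E'$ with $|E'|\ge Z^{-O(1)}|E|$ and $|E'+E'|\le Z^{O(1)}|E'|$. Put $H=E'-E'$. By the Pl\"unnecke--Ruzsa inequalities, $|H+H+E'|\le Z^{O(1)}|E'|$. Ruzsa's covering lemma then provides a set $X$ with $|X|\le Z^{O(1)}$ and $H+H\subset X+H$. These three results are in \cite[Chapters 2 and 6]{TV}.

If a set $S$ is covered by $m$ translates of $H$, then $E'+3\cdot S$ is covered by $m$ translates of $H+H+H+H$, and hence by $m|X|^3$ translates of $H$. The lemma follows by induction on $J$. Covering arguments for general sums of dilates are due to B.~Bukh \cite{Bu}.
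\end{proof}

The next proof uses digits in the manner of F.~Chung, P.~Diaconis \& R.~Graham \cite{CDG}.

\begin{lem}\label{digits}
Let $3^J<p\le2\cdot3^J$. Let $d$ be a random element of $G_p$ with $\Prob(d\ne0)\ge1/8$, and assume that $\phi(t)=\E\cos(2\pi td)$ is non-negative on $\Z$. Then
\[
\frac1p\sum_{t\bmod p}\ \prod_{0\le j<J}\phi(3^jt)\le2e^{-J/20}.
\]
\end{lem}

\begin{proof}
Put $\psi(x)=\sum_{0\le j<J}(1-\cos2\pi3^jx)$. The inequality $y\le e^{y-1}$ and Jensen's inequality give
\[
\prod_j\phi(3^jt)\le e^{-\E\psi(td)}\le\E\bigl(e^{-\psi(td)/8}\bigm|d\ne0\bigr).
\]
When $d\ne0$, the point $td$ runs through $G_p$. Now $\psi(x)$ is at least $3/2$ times the number of $1$'s among the first $J$ ternary digits of $x$, and at most two points of $G_p$ share these digits. The quantity to be estimated is therefore at most $\frac2p(2+e^{-3/16})^J\le2e^{-J/20}$.
\end{proof}

\begin{lem}\label{square}
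Let $s\ge4$ be even and let $W=(W_1,\dots,W_s)$ be a random vector that takes finitely many values. Assume that the conditional law of each coordinate, given any set of other coordinates, is balanced, and that $\Ent(W)\le10^{-5}s^2$. Let $\Omega$ be a set with $\Prob(W\in\Omega)\ge0.99$. Then there are $i\ne j$ such that the projection of $\Omega$ on the coordinates $i$ and $j$ contains a set $\{x,x'\}\times\{y,y'\}$ with $x\ne x'$ and $y\ne y'$.
\end{lem}

\begin{proof}
For $0\le m<s$, let $e_m$ be the average of $\Ent(W_i\mid W_S)$ over the sets $S$ of $m$ indices and over $i\notin S$. The numbers $e_m$ are non-negative and non-increasing, and their sum is $\Ent(W)$. Hence $e_{s/2-1}\le2\Ent(W)/s$, and some $m\in[s/2-1,s-2]$ satisfies $e_m-e_{m+1}\le4\Ent(W)/s^2$. This difference is an average of conditional mutual informations. We can therefore find $S$ and distinct $i,j\notin S$ with
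\[
\mathbf I(W_i;W_j\mid W_S)\le4\cdot10^{-5}.
\]
Sample $W_S$. Then sample $x,x'$ from the conditional law of $W_i$ and $y,y'$ from that of $W_j$, all four independently. By Pinsker's inequality, each of the four pairs in $\{x,x'\}\times\{y,y'\}$ falls outside the projection of $\Omega$ with probability at most $0.01+0.005$. The conditional laws being balanced, we have $x\ne x'$ and $y\ne y'$ with probability at least $1/4>4\times0.015$.
\end{proof}

\begin{remark}
Making two coordinates almost independent by conditioning on others is a known device, see for instance P.~Raghavendra \& N.~Tan \cite{RT}. The hypothesis on the entropy cannot be dropped: N.~Brukhim, D.~Carmon, I.~Dinur, S.~Moran \& A.~Yehudayoff \cite{BCDMY} exhibit, in every dimension, finite sets that meet no axis-parallel line in exactly one point and none of whose projections contains a square.
\end{remark}

\section{The fundamental estimate}

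\begin{thm}\label{fund}
For every integer $k\ge1$, we have
\[
\sum_n|\hat g(n)|^{2k}\hat F(n)^2\le30\,k\,N^{\kappa_k}.
\]
\end{thm}

\begin{proof}
Let $\Psi=g^{*k}*F$ and $w(n)=|\hat\Psi(n)|^2$. The sum to be bounded is $\Sigma=\sum_nw(n)$. We have $w(0)=1$, and $w(n)=0$ when $|n|\ge2N$. On integrating Lemma~\ref{LO} over $\alpha$, we find that
\begin{equation}\label{excess}
\sum_{p\mid n}w(n)\ge\frac{\Sigma}{\kappa_kp}\qquad(p>k+1),
\end{equation}
the sum being over the multiples $n$ of $p$. We multiply by $\log p$ and sum over $k+1<p\le P$, where $P=e^3(k+1)(2N)^{\kappa_k}$. A non-zero $n$ with $w(n)\ne0$ satisfies $\sum_{p\mid n}\log p\le\log2N$. Lemma~\ref{mertens} thus gives
\[
1.02\,P+\Sigma\log2N\ge\frac\Sigma{\kappa_k}\bigl(\log P-2-\log(k+1)\bigr)=\Sigma\log2N+\frac\Sigma{\kappa_k}.
\]
Hence $\Sigma\le1.02\,\kappa_kP\le30kN^{\kappa_k}$, since $\kappa_k\le1/2$ and $k+1\le2k$.
\end{proof}

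\section{On even moments. Proofs of Theorem~\ref{main} and Corollary~\ref{poly}}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{sizeg}, we have $|U^{*k}*F|\le(4K)^kg^{*k}*F$ at every point. We take $L^2$-norms and recall that $\hat F(n)\ge1/2$ when $1\le n\le N$. Theorem~\ref{fund} yields
\[
\sum_n|u_n|^{2k}\le120\,k\,(4K)^{2k}N^{\kappa_k},
\]
and $4(120k)^{1/(2k)}\le44$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
We take $k=\lceil4/(\pi\delta^2)\rceil$, so that
\begin{equation}\label{choice}
\kappa_k\le\delta/2,\qquad k\le5/(2\delta^2).
\end{equation}
Theorem~\ref{main} gives $44K\ge N^{(\delta-\kappa_k)/(2k)}\ge N^{\delta^3/10}$.
\end{proof}

\section{Very sparse sets. Proof of Theorem~\ref{sparse}}

Here the $R$ non-zero coefficients satisfy $1\le|u_n|\le K$. We assume that
\begin{equation}\label{absurd}
2K\le R^{c/\log L}
\end{equation}
and derive a contradiction when $c$ is small enough. Since $K\ge1$, \eqref{absurd} implies $\log R\ge c^{-1}\log2\cdot\log L$. As $R\le N$, we may therefore assume that $N$ is large. The proof has four steps.

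\subsubsection*{A structured part of the circle}
Let $Q=2N$ and $I_i=[i/Q,(i+1)/Q)$ for $i\in\Z/Q\Z$. We put
\[
b_i=\int_{I_i}U(\alpha)d\alpha=\frac1Q\sum_nu_n\rho_ne(ni/Q),\qquad\rho_n=\int_0^1e(nt/Q)dt .
\]
Since $2/\pi\le|\rho_n|\le1$, we have $\sum_i|b_i|\le K$, $|b_i|\le KR/Q$ and
\[
\sum_{i_1+i_2=i_3+i_4}|b_{i_1}b_{i_2}b_{i_3}b_{i_4}|\ge\frac1Q\sum_n|u_n\rho_n|^4\ge\frac R{7Q}.
\]
Let $\tau=R/(56K^3Q)$ and $E=\{i:|b_i|\ge\tau\}$. The quadruples with an index outside $E$ contribute at most $4\tau K^3=R/(14Q)$. Hence $E$ contains at least $(Q/R)^3/(14K^4)$ additive quadruples. This number is at most $|E|^3$, and $|E|\le K/\tau$, so that
\[
Q/(3K^2R)\le|E|\le56K^4Q/R .
\]
We apply Lemma~\ref{BSG} with $Z=(2K)^{22}$, and put $\mathcal E=\bigcup_{i\in E'}I_i$. With $M=(2K)^{C_1}$ and a suitable absolute constant $C_1$, we have
\begin{equation}\label{mass}
\int_{\mathcal E}g\ge\frac{\tau|E'|}{4K}\ge\frac1M .
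\end{equation}
Moreover, for every $J\ge1$, the set $\sum_{0\le j<J}3^j\cdot\mathcal E$ is contained in a union $\mathcal S$ of at most $3^JZ^{CJ}|E|$ arcs $I_i$. If $C_1$ is large enough, this gives
\begin{equation}\label{sizeS}
|\mathcal S|\le M^{J}/R .
\end{equation}

\subsubsection*{Choosing the parameters}
We take
\[
J=\lceil100\log L\rceil,\qquad P=3^J,\qquad s=\Bigl\lfloor\frac{\log R}{2\log2P}\Bigr\rfloor .
\]
Then $(2P)^s\le\sqrt R$ and $s\le L\le\Pi$. We also have $\log2P\le112\log L$. When $c$ is small, it follows that $s\ge\log R/(448\log L)$ and, by \eqref{absurd}, that
\begin{equation}\label{smallM}
\log M\le s/1000 .
\end{equation}
Let $\nu$ be the probability density proportional to $g1_{\mathcal E}$. By \eqref{mass} and \eqref{sizeg}, we have $\nu\le Mg\le MR$. Let $X_0,\dots,X_{J-1}$ be independent random variables with density $\nu$, and set
\[
Y=\sum_{0\le j<J}3^jX_j .
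\]
We estimate in two ways the entropy $\Ent(Y\mid qY)$ of the position of $Y$ in its coset modulo $G_q$, where $q=p_1\cdots p_s$ is a product of distinct primes from $(P,2P]$.

\subsubsection*{The upper bound}
The variable $Y$ takes its values in $\mathcal S$, and its density is at most that of $X_0$ in supremum norm, hence at most $MR$. Therefore
\[
\Ent(Y\mid qY)\le\log\E\sum_{\theta\in G_q}1_{\mathcal S}(Y+\theta)
\le\log\Bigl(MR\int_{\mathcal S}\sum_{\theta\in G_q}1_{\mathcal S}(\alpha+\theta)d\alpha\Bigr).
\]
As $\mathcal S$ is a union of $Q|\mathcal S|$ arcs, we have $|\hat1_{\mathcal S}(n)|\le Q|\mathcal S|/(\pi|n|)$. The sum over $|n|>N^{10}$ in Lemma~\ref{avg} is thus at most $|\mathcal S|^2$. This lemma, Jensen's inequality and \eqref{sizeS} give
\begin{equation}\label{upper}
\begin{split}
\E_q\Ent(Y\mid qY)&\le\log\Bigl(MR\bigl((40L)^s|\mathcal S|+2\sqrt R|\mathcal S|^2\bigr)\Bigr)\\
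&\le s\log(40L)+3J\log M+\log3 .
\end{split}
\end{equation}

\subsubsection*{The lower bound}
We fix $q$. A point of $\T$ can be written in a unique way as $\beta+W_1+\dots+W_s$ with $\beta\in[0,1/q)$ and $W_i\in G_{p_i}$. Let this point be random with density $\nu$, and let $\nu_i$ be the conditional law of $W_i$ given $(\beta,W_1,\dots,W_{i-1})$. Let $g_i$ be the corresponding conditional law for the density $g$, at the same values of $(\beta,W_1,\dots,W_{i-1})$. By the chain rule,
\[
\sum_{i\le s}\E\,\KL(\nu_i\|g_i)\le\KL(\nu\|g)\le\log M .
\]
The law $g_i$ is balanced by Lemma~\ref{cond}. If $\nu_i$ has an atom larger than $3/4$, Pinsker's inequality thus gives $\KL(\nu_i\|g_i)\ge1/8$. By \eqref{smallM}, there are at least $s/2$ indices $i$ for which this event has probability at most $1/2$. We call these indices \emph{active}.

Let $i$ be active, and let $d$ be the difference of two conditionally independent samples from $\nu_i$. Then
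\[
\Prob(d\ne0)\ge1/8,\qquad\phi(t):=\E\cos(2\pi td)=\E|\hat\nu_i(t)|^2\ge0 .
\]
We now write $X_j=\beta_j+\sum_iW_{j,i}$ and $Y_i=\sum_j3^jW_{j,i}$. Let $\mathcal F_i$ be the family consisting of all the $\beta_j$ and all the $W_{j,i'}$ with $i'<i$. The $\beta_j$ determine $qY$, and once they are known, $Y$ and $(Y_1,\dots,Y_s)$ determine each other. Hence
\[
\Ent(Y\mid qY)\ge\Ent(Y_1,\dots,Y_s\mid\mathcal F_1)\ge\sum_{i\le s}\Ent(Y_i\mid\mathcal F_i).
\]
Given $\mathcal F_i$, the variables $W_{j,i}$ for $0\le j<J$ are independent, and their laws are independent copies of the random measure $\nu_i$. When $i$ is active, Jensen's inequality, Parseval's identity and Lemma~\ref{digits} give
\[
e^{-\Ent(Y_i\mid\mathcal F_i)}\le\E\sum_\theta\Prob(Y_i=\theta\mid\mathcal F_i)^2
=\frac1{p_i}\sum_{t\bmod p_i}\ \prod_{0\le j<J}\phi(3^jt)\le2e^{-J/20}.
\]
Thus $\Ent(Y\mid qY)\ge\frac s2(J/20-\log2)$ for every $q$.

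We compare this with \eqref{upper}, use \eqref{smallM} and divide by $s$. We reach
\[
\Bigl(\frac1{40}-\frac3{1000}\Bigr)J\le\log L+6 .
\]
The left side is at least $2.2\log L$, which is absurd when $N$ is large. Theorem~\ref{sparse} is proved.\qed

\section{Squares and grids. Proof of Theorem~\ref{lambda}}

We put $\Lambda=\|g\|_2^2$, so that $\|U\|_2\le4K\sqrt\Lambda$. We may assume that $\eps\le1/20$, that $N$ is large in terms of $\eps$, and that $\Lambda\ge N^{1/4}$. Our aim is the lower bound
\begin{equation}\label{energy}
\sum_n|\hat g(n)|^4\hat F(n)^2\ge\Lambda^3N^{-1-3\eps-o(1)} .
\end{equation}
The left side is at most $60N^{3/8}$ by Theorem~\ref{fund}. So \eqref{energy} implies $\sqrt\Lambda\le N^{11/48+\eps/2+o(1)}$, and the theorem follows.

We take $s=2\lceil(\log L)^2\rceil$, we let $a$ be the power of $2$ that lies in $[(\log L)^3,2(\log L)^3)$, and we set
\[
2P=N^{1/(2a)},\qquad B=4(40L)^s,\qquad D=(100B)^{2/\eps}.
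\]
These parameters satisfy
\begin{equation}\label{sizes}
(2P)^s=N^{o(1)},\qquad\log D\ll_\eps(\log L)^3,\qquad\log\Pi\gg L/(\log L)^3 .
\end{equation}

\subsubsection*{Selecting a level}
Let $f=g^{1-\eps/2}$. By \eqref{sizeg}, we have $\|f\|_2^2\ge\Lambda N^{-\eps}\ge N^{1/5}$. Moreover $\|f\|_1\le1$, and $f$ is Lipschitz with constant $4N^2$, so that $\sum_{|n|>N^{10}}|\hat f(n)|^2\le1$. The right side of Lemma~\ref{avg} is therefore at most $\frac12B\|f\|_2^2$.

Choose $q$ uniformly, and independently choose $\alpha$ with density $f^2/\|f\|_2^2$. By Markov's inequality, we have
\begin{equation}\label{good}
\sum_{\theta\in G_q}f(\alpha+\theta)\le Bf(\alpha)
\end{equation}
with probability at least $1/2$. The values of $g$ fall in at most $2L$ dyadic ranges. Hence there is $V$ such that, with probability at least $1/(4L)$, the point $\alpha$ lies in
\[
\mathcal G_q=\{\alpha:\ V\le g(\alpha)<2V\text{ and \eqref{good} holds}\}.
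\]
With $\sigma=\|f\|_2^2/V^{2-\eps}$, this implies
\begin{equation}\label{sizeG}
\E_q|\mathcal G_q|\ge\sigma/(16L).
\end{equation}
Since $|\mathcal G_q|\le1/V$, we deduce that $V^{1-\eps}\ge\|f\|_2^2/(16L)>1$, and then that
\begin{equation}\label{sigmaV}
\sigma V^4=\|f\|_2^2V^{2+\eps}\ge\Lambda^3N^{-3\eps}/(16L)^2 .
\end{equation}
We define $\mathcal L=\{\alpha:g(\alpha)\ge V/D\}$. By Chebyshev's inequality, $|\mathcal L|\le D^2\sigma$.

\subsubsection*{Finding squares}
Let $\alpha\in\mathcal G_q$ and $\Omega=\{\theta\in G_q:\alpha+\theta\in\mathcal L\}$. It follows from \eqref{good} that
\begin{equation}\label{fibre}
|\Omega|\le2BD\le D^2,\qquad|\mathcal G_q\cap(\alpha+G_q)|\le2B\le D .
\end{equation}
Let $\mu$ be the probability measure on $G_q$ proportional to $g(\alpha+\cdot)$. Since $\mu(\theta)\le g(\alpha+\theta)/g(\alpha)$, \eqref{good} gives $\sum_\theta\mu(\theta)^{1-\eps/2}\le B$. Outside $\Omega$ we have $\mu(\theta)<1/D$, so the complement of $\Omega$ has mass at most $BD^{-\eps/2}=1/100$. By Jensen's inequality,
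\[
\Ent(\mu)\le(2/\eps)\log B\le10^{-5}s^2 .
\]
In view of Lemma~\ref{cond}, we may apply Lemma~\ref{square}. It provides a factorization $q=mpp'$, a point $\beta\in\alpha+G_q$ and non-zero elements $x\in G_p$, $y\in G_{p'}$ such that
\begin{equation}\label{corners}
\beta,\quad\beta+x,\quad\beta+y,\quad\beta+x+y\quad\text{lie in}\quad\mathcal L_m:=\mathcal L+G_m .
\end{equation}

Given $m$, we say that two distinct points of $\mathcal L_m$ are \emph{adjacent} when they belong to a coset of $G_p$, for some $p\in(P,2P]$, that contains at most $D^2$ points of $\mathcal L_m$. This relation is symmetric, and a point has at most $D^2$ neighbours for each $p$. The four sides of the square \eqref{corners} join adjacent points. Indeed, every point of $\mathcal L_m\cap(\alpha+G_q)$ is congruent modulo $G_m$ to a point of $\alpha+\Omega$, distinct points of a coset of $G_p$ or $G_{p'}$ are incongruent modulo $G_m$, and $|\Omega|\le D^2$.

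Let $\mathcal R(m,p,p')$ be the set of points $\beta$ at which there is a square \eqref{corners} whose sides join adjacent points. It is invariant under $G_m$. So, in each coset of $G_q$ that meets $\mathcal G_q$, one of the sets $\mathcal R(m,p,p')$ has at least $m$ points, while $\mathcal G_q$ has at most $D$ points by \eqref{fibre}. Integrating over the cosets, we get
\[
\sum_{\substack{mpp'=q\\ p<p'}}\frac{|\mathcal R(m,p,p')|}m\ge\frac{|\mathcal G_q|}D .
\]
Choosing $q$ and two of its prime factors uniformly amounts to choosing $m$ and then two primes that do not divide it. There are at least $\Pi^2/4$ choices for this last pair. By \eqref{sizeG}, some $m\le(2P)^s$ therefore satisfies
\begin{equation}\label{manysquares}
\sum_{p<p'}|\mathcal R(m,p,p')|\ge\frac{\Pi^2m\sigma}{64LDs^2}\ge\frac{\Pi^2m\sigma}{D^2}.
\end{equation}
We fix this $m$, and note that $|\mathcal L_m|\le m\sigma D^2$.

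\subsubsection*{From squares to grids}
An $(a_1,a_2)$-\emph{grid} is a family of points
\[
\beta+x_1+\dots+x_i+y_1+\dots+y_j\in\mathcal L_m\qquad(0\le i\le a_1,\ 0\le j\le a_2)
\]
in which consecutive points of every row and of every column are adjacent. Let $\Gamma(a_1,a_2)$ be the sum, over $\mathbf x=(x_i)$ and $\mathbf y=(y_j)$, of the measure of the set of $\beta$ that give a grid. We normalize it by setting
\[
\gamma(a_1,a_2)=\frac{\Gamma(a_1,a_2)}{m\sigma D^2(\Pi D^2)^{a_1+a_2}} .
\]
We have $\gamma(0,a_2)\le1$, and $\gamma(1,1)\ge D^{-8}$ by \eqref{manysquares}.

We now use the reflection argument that is familiar in the study of graph norms, see D.~Conlon \& J.~Lee \cite{CL}. Let $n(\beta,\mathbf y)$ be the number of $\mathbf x$ that complete $(\beta,\mathbf y)$ to an $(a_1,a_2)$-grid. Cutting a $(2a_1,a_2)$-grid along its middle column shows that
\[
\Gamma(2a_1,a_2)=\sum_{\mathbf y}\int_\T n(\beta,\mathbf y)^2d\beta .
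\]
The function $n$ vanishes unless $(\beta,\mathbf y)$ is a $(0,a_2)$-grid. By the Cauchy--Schwarz inequality, $\Gamma(a_1,a_2)^2\le\Gamma(0,a_2)\Gamma(2a_1,a_2)$, and so $\gamma(2a_1,a_2)\ge\gamma(a_1,a_2)^2$. The same is true in the second variable. Since $a$ is a power of $2$, we obtain
\[
\gamma(a,a)\ge D^{-8a^2}.
\]

A grid is determined by its first row and its first column. Hence the $(a,a)$-grids in which two of the $x_i$, or two of the $y_j$, have the same denominator contribute at most $a^2/\Pi$ to $\gamma(a,a)$. By \eqref{sizes}, this is less than $\frac12D^{-8a^2}$, and we discard them. For the remaining grids, $x=\sum x_i$ and $y=\sum y_j$ belong to the set $\mathcal F$ of fractions in $\T$ with denominator at most $(2P)^a=\sqrt N$. By the Chinese remainder theorem, they determine the $x_i$ and the $y_j$ up to order. Keeping only the four corners of each grid, we find that
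\begin{equation}\label{parall}
\sum_{x,y\in\mathcal F}\bigl|\{\beta:\ \beta,\beta+x,\beta+y,\beta+x+y\in\mathcal L_m\}\bigr|
\ge\frac{\sigma\Pi^{2a}}{2\,a!^2D^{8a^2}}\ge\sigma N^{1-o(1)} .
\end{equation}
The last inequality uses \eqref{sizes} and $\Pi^{2a}\ge N(4L)^{-2a}$.

\subsubsection*{Conclusion}
Let $h(\alpha)=\frac1m\sum_{\theta\in G_m}(g*F)(\alpha+\theta)$. By Lemma~\ref{local}, we have $h\ge V/(7Dm)$ within distance $1/(4N)$ of $\mathcal L_m$. Since $|\hat h|\le|\hat g|\hat F$ and $0\le\hat F\le1$,
\[
\sum_n|\hat g(n)|^4\hat F(n)^2\ge\sum_n|\hat h(n)|^4
=\int_{\T^3}h(\beta)h(\beta+\xi)h(\beta+\eta)h(\beta+\xi+\eta)\,d\beta\,d\xi\,d\eta .
\]
We restrict $\xi$ and $\eta$ to the arcs of radius $1/(8N)$ centred on $\mathcal F$. These arcs are disjoint because $\mathcal F$ is $1/N$-well spaced. By \eqref{parall} and \eqref{sizes}, the integral is at least
\[
\Bigl(\frac V{7Dm}\Bigr)^4\frac{\sigma N^{1-o(1)}}{(4N)^2}\ge\sigma V^4N^{-1-o(1)} .
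\]
Together with \eqref{sigmaV}, this proves \eqref{energy} and Theorem~\ref{lambda}.\qed

\section{Duality and sumsets. Proofs of Corollaries~\ref{dual} and~\ref{sumset}}

\begin{proof}[Proof of Corollary~\ref{dual}]
Consider the linear form $U\mapsto\sum_{p\le N}u_p\overline{v_p}$ on the subspace of $L^1(\T)$ spanned by the $e(p\alpha)$ with $p\le N$. By H\"older's inequality and Theorems~\ref{lambda} and~\ref{main}, its norm obeys both of the stated bounds. By the Hahn--Banach theorem, it equals $U\mapsto\int_\T U\overline\Phi$ for a function $\Phi\in L^\infty(\T)$ of the same norm. Taking $U(\alpha)=e(p\alpha)$ gives $\hat\Phi(p)=v_p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sumset}]
Let $u_n$ be the number of representations $n=a+b$, and let $m=\sqrt{|A||B|}$. We have $\sum u_n=m^2$, and $\|U\|_1\le m$ by the Cauchy--Schwarz inequality. H\"older's inequality and Theorem~\ref{main} give
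\[
\sum_nu_n^2\le\Bigl(\sum_nu_n\Bigr)^{\frac{2k-2}{2k-1}}\Bigl(\sum_nu_n^{2k}\Bigr)^{\frac1{2k-1}}
\le44^2m^3\bigl(N^{\kappa_k}/m\bigr)^{\frac1{2k-1}} .
\]
It remains to choose $k$ as in \eqref{choice} and to use $m\ge N^\delta$.
\end{proof}

\section{Extension to sifted sets in intervals}\label{ext}

The only property of the support that we have used is \eqref{S}, and this property is invariant under translation. We have thus proved the following.

\begin{thm}\label{general}
Let $(u_n)$ be carried by $N$ consecutive integers and satisfy \eqref{S}, and let $U(\alpha)=\sum_nu_ne(n\alpha)$. For every $k\ge1$ and every $\eps>0$, we have
\[
\|u\|_{2k}\le44N^{\kappa_k/(2k)}\|U\|_1,\qquad\|u\|_2\ll_\eps N^{11/48+\eps}\|U\|_1 .
\]
If $N\ge16$ and the sequence has $R\ge1$ non-zero terms, all of modulus at least~$1$, then $\|U\|_1\ge\frac12R^{c/\log\log N}$.
\end{thm}
\noindent
This covers the primes in any interval of length $N$, whatever their number, and all admissible sets. A positive proportion of the sieving primes is enough for the first inequality.

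\begin{thm}
Let $\lambda\in(0,1]$ and let $\mathcal P$ be a set of odd primes such that $\sum_{p\in\mathcal P,\,p\le x}(\log p)/p\ge\lambda\log x-C_0$ for every $x\ge1$. Let $(u_n)$ be carried by $N$ consecutive integers and satisfy the condition in \eqref{S} for every $p\in\mathcal P$. Then, for every $k\ge1$,
\[
\|u\|_{2k}\ll_{\lambda,C_0}N^{\kappa_k/(2k\lambda)}\|U\|_1 .
\]
\end{thm}

\begin{proof}
Inequality \eqref{excess} holds for the primes $p>k+1$ of $\mathcal P$. We sum it up to the value of $P$ defined by $\lambda\log P=\kappa_k\log2N+\log(k+1)+C_0+1$, and obtain $\Sigma\le1.02\,\kappa_kP$ as before. We conclude as in the proof of Theorem~\ref{main}.
\end{proof}
\noindent
For instance, every set of $N^\delta$ integers up to $N$ that are sums of two coprime squares has an exponential sum of $L^1$-norm $\gg N^\eta$, with $\eta>0$ depending only on~$\delta$.

We end with two examples that show the limits of such statements.

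\begin{remark}
Let $w=\prod_{p\le R}p$. The progression $\{1+jw:0\le j<R\}$ is admissible and lies in an interval of length $N$ with $\log N\sim R$. Its exponential sum has $L^1$-norm $\ll\log R$. So the exponent $c/\log\log N$ in Theorem~\ref{general} cannot be replaced by $2\log\log\log N/\log\log N$.
\end{remark}

\begin{remark}\label{ff}
Among the $N=4^d$ polynomials of $\mathbb F_2[t]$ of degree less than $2d$, consider $\mathcal A=\{x^2+x:\deg x<d\}$. The map $x\mapsto x^2+x$ is two-to-one in characteristic~$2$. Hence $|\mathcal A|=\sqrt N/2$, and $\mathcal A$ misses half of the classes modulo every irreducible polynomial. But $\mathcal A$ is an additive group, so the mean modulus of its character sum is~$1$. The analogues of the three bounds of Theorem~\ref{general} are therefore false, the first one for every $k\ge2$. The proofs break down in Lemmas~\ref{LO} and~\ref{digits}: in characteristic~$2$, the uniform measure on two points does not spread under convolution.
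\end{remark}

\end{document}
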